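# Homology handlebodies and the difference element of a protocork

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ladu proved that the relative Seiberg–Witten invariants of a protocork and of its reflection differ by a class in reduced monopole Floer homology. He also bounded the $U$-torsion order of this class by the Morgan–Szabó number, and identified the relevant homology orientation for symmetric protocorks. We give a short proof of this theorem, over the integers. The only topological input is that a protocork has the homology of a graph. We show that all 4-manifolds with this property and with a given boundary induce the same map on $\overline{HM}$, once they carry a canonical homology orientation.

## 1. Introduction

An h-cobordism between closed simply connected 4-manifolds can be arranged to be a product outside a neighbourhood of its 2- and 3-handles. This is the starting point of the cork theorem [CFHS, Mat] and of the work of Morgan and Szabó on complexity [MS]. Ladu [Lad] called the two ends of such a neighbourhood a *protocork* and its *reflection*. Exchanging them alters the Seiberg–Witten invariants by an amount determined by one class in the Floer homology of their common boundary.

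**Main result.** We reprove the main theorem of [Lad]. Protocorks are recalled in Subsection 2.1, and the number $n_{MS}$ in Subsection 3.2.

**Theorem 1.1** ([Lad, Theorem 1.1]). *Let $N_0$ be a protocork, $N_1$ its reflection and $Y$ their boundary. Write $W_i:S^3\to Y$ for $N_i$ with a ball removed, and fix a homology orientation $\mu_0$ of $W_0$.*

1. *There is a unique homology orientation $\mu_1$ of $W_1$ for which the classes $x_i=\widehat{HM}(W_i,\mu_i)(\hat 1)$ satisfy*
$$\Delta:=x_0-x_1\in HM^{\mathrm{red}}(Y).$$
*In particular, a power of $U$ annihilates $\Delta$.*
2. *Let $d_\Delta\ge0$ be the least integer with $U^{d_\Delta}\Delta=0$. For every metric and perturbation as in Subsection 3.2, $n_{MS}\ge 2d_\Delta$.*
3. *If the protocork is symmetric, with exchanging diffeomorphism $\hat\tau:N_0\to N_1$, then $\mu_1=\hat\tau_*\mu_0$.*

**Second result.** Items 1 and 3 follow together from a more general statement. A *homology handlebody* is a compact, connected, oriented smooth 4-manifold $N$ with non-empty boundary and $H^2(N)=H^3(N)=0$. Protocorks and corks are examples. Such a manifold has a canonical homology orientation, defined in Subsection 2.2.

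**Theorem 1.2.** *Let $N_0,N_1$ be homology handlebodies with the same oriented boundary $Y$. Give $W_i=N_i\setminus B^4$ the canonical homology orientation. Then the maps*
$$\overline{HM}(W_0),\ \overline{HM}(W_1):\overline{HM}(S^3)\to\overline{HM}(Y)$$
*are equal and injective.*

**Result on closed manifolds.** We prove Theorem 1.2 by gluing $-N_0$ to both fillings, which reduces it to the following computation. Given homology classes $\gamma_1,\dots,\gamma_b$ and a subset $K\subset[b]=\{1,\dots,b\}$, let $\gamma_K$ be the exterior product of the $\gamma_k$ with $k\in K$, taken in increasing order.

**Proposition 1.3.** *For each $b\ge0$ there is a sign $\epsilon_b$ with the following property. Let $X$ be a closed, connected, oriented 4-manifold with $H^2(X)=0$, and let $\gamma_1,\dots,\gamma_b$ be a basis of $H_1(X)$. Let $W:S^3\to S^3$ be $X$ with two balls removed, homology oriented by the dual basis of $H^1(W;\mathbb R)$. Then*
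$$\overline{HM}(\gamma_K\,|\,W)=\begin{cases}\epsilon_b\cdot\mathrm{id}&\text{if }K=[b],\\ 0&\text{otherwise.}\end{cases}$$

**Earlier work.** The proof in [Lad] uses Kirby diagrams to build four auxiliary cobordisms. Two of them, together with the computation of $\overline{HM}(Y)$ from the triple cup product, give a splitting theorem for the Floer groups. A third gives item 1. The fourth must be built equivariantly, and gives item 3. An alternative route to item 1 in [Lad, §5] analyses moduli spaces over the protocork itself. We need none of these constructions. In their place we make one count of reducibles, on a cobordism from $S^3$ to $S^3$.

Several ideas are borrowed. For $b=0$, that count is the one behind [KM, Proposition 39.1.2]. The use of the $H_1$-action with negative semidefinite cobordisms comes from Heegaard Floer theory [OS, §9], [LR]. A comparison of ranks is also used in [Lad, §3.4], and our proof of item 2 is a shortened form of the argument in [Lad, §§3.3, 4]. The analogue of item 1 for the Akbulut cork is due to Lin, Ruberman and Saveliev [LRS, §8].

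**Organization.** Section 2 contains the topology. Section 3 states the facts we take from [KM] and deduces Theorem 1.2 from Proposition 1.3. Theorem 1.1 is proved in Section 4. Proposition 1.3 is proved in Section 5, using only the background in Subsection 3.1. Coefficients are integers unless indicated.

## 2. Protocorks

*Outline.* We recall the definition, show that protocorks are homology handlebodies, and define the canonical homology orientation.

### 2.1. The definition

Let $\Gamma$ be a bipartite graph with signed edges and $n$ vertices in each part. Plumb copies of $S^2\times D^2$ according to $\Gamma$ to obtain a 4-manifold $P$. The zero sections form two families of framed spheres, $A_1,\dots,A_n$ and $B_1,\dots,B_n$, and spheres in the same family are disjoint. We require
$$A_i\cdot B_j=\delta_{ij}.$$
Surgery on the $B_j$ gives the *protocork* $N_0$, and surgery on the $A_i$ gives its *reflection* $N_1$. Both have boundary $Y=\partial P$. If $\Gamma$ is disconnected, one takes boundary connected sums over its components, as in [Lad, §2.3].

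The protocork is *symmetric* if $|A_i\cap B_j|=|A_j\cap B_i|$ for all $i,j$. Exchanging the two families then gives a diffeomorphism $\hat\tau:N_0\to N_1$ [Lad, §2.5]. We use only that $\hat\tau$ preserves orientation.

### 2.2. Homological properties

**Lemma 2.1.** *A protocork and its reflection are homology handlebodies.*

*Proof.* The class of homology handlebodies is closed under boundary connected sum, so assume that $\Gamma$ is connected. Form $Z$ from $P\times[0,1]$ by attaching 5-dimensional 3-handles along the spheres $B_j\times\{0\}$ and $A_i\times\{1\}$. Up to homotopy, $Z$ is the union of the $2n$ spheres, each filled with a 3-ball. These balls meet in points according to $\Gamma$, so $Z\simeq\Gamma$.

On the other hand, $Z$ is built on $N_0$ from 2-handles with belt spheres $B_j$ and 3-handles with attaching spheres $A_i$. The boundary map of this handle complex is the identity matrix $(A_i\cdot B_j)$. Hence $H_*(Z,N_0)=0$, and $N_0$ has the homology of $\Gamma$. Turning $Z$ upside down gives the same for $N_1$. ∎

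**Lemma 2.2.** *Let $N,N'$ be homology handlebodies with boundary $Y$, and put $X=N\cup_Y(-N')$. Then $Y$ is connected, $H_1(Y)$ is free and $H^2(X)=0$. The inclusions of $Y$ in $N$, $N'$ and $X$ induce isomorphisms on $H_1$ and $H^1$.*

*Proof.* For $k\le2$ we have $H_k(N,Y)\cong H^{4-k}(N)=0$. So $Y$ is connected and $H_1(Y)\cong H_1(N)$. This group is free because $H^2(N)=0$. Dualizing gives $H^1(N)\cong H^1(Y)$, and likewise for $N'$. The claims about $X$ now follow from the Mayer–Vietoris sequences. ∎

In particular, $Y$ has exactly one torsion spin$^c$ structure $\mathfrak s$.

**The canonical homology orientation.** A homology orientation of a cobordism $W:Y_-\to Y_+$ is an orientation of the line
$$\Lambda^{\max}H^1(W;\mathbb R)\otimes\Lambda^{\max}I^+(W)\otimes\Lambda^{\max}H^1(Y_+;\mathbb R),$$
where $I^+(W)\subset H^2(W;\mathbb R)$ is a maximal positive subspace for the intersection form [KM, Definition 3.4.1]. Let $W=N\setminus B^4$ with $N$ a homology handlebody. Then $I^+(W)=0$, and restriction is an isomorphism $r:H^1(W;\mathbb R)\to H^1(Y;\mathbb R)$. The elements
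$$v\otimes r(v),\qquad 0\ne v\in\Lambda^{\max}H^1(W;\mathbb R),$$
are positive multiples of one another. They define the *canonical homology orientation* $\mu_N$.

Pullback commutes with restriction to the boundary. So every orientation-preserving diffeomorphism $g:N\to N'$, whatever its effect on the boundary, satisfies
$$g_*\mu_N=\mu_{N'}.\tag{1}$$

## 3. On the Floer homology of the boundary

*Outline.* Subsection 3.1 lists the results of [KM] that we use. Subsection 3.2 defines $n_{MS}$ and locates the reduced homology. Subsection 3.3 proves Theorem 1.2.

### 3.1. Background

We use the torsion spin$^c$ structure on each 3-manifold. All our classes are homogeneous, so we work with the uncompleted graded groups, on which $U$ has degree $-2$.

**(B1) The complexes** [KM, §§22.1–22.2]. Let $C^o,C^s,C^u$ be generated by the irreducible, boundary-stable and boundary-unstable critical points. Then $\check C=C^o\oplus C^s$ and $\hat C=C^o\oplus C^u$. There is an exact sequence
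$$\check{HM}(Y)\xrightarrow{\,j_*\,}\widehat{HM}(Y)\xrightarrow{\,p_*\,}\overline{HM}(Y),$$
where $j_*$ is induced by the degree-zero map
$$j(x,y)=(x,-\bar\partial^s_u y).$$
Here $\bar\partial^s_u:C^s\to C^u$ counts one-dimensional moduli spaces of reducible trajectories. The $U$-submodule $HM^{\mathrm{red}}(Y)=\ker p_*=\operatorname{im}j_*$ is non-zero in only finitely many degrees.

**(B2) The sphere** [KM, §22.7]. We have $\widehat{HM}(S^3)=\mathbb Z[U]\cdot\hat1$ and $\overline{HM}(S^3)=\mathbb Z[U,U^{-1}]\cdot p_*\hat1$.

**(B3) Cobordism maps** [KM, §§3.4, 25.3, 26.1, 28.3]. Every cobordism $W:Y_-\to Y_+$ below has $H^2(W)=0$, and hence a single spin$^c$ structure. A homology orientation and a class $u\in\Lambda^kH_1(W)$ determine $U$-linear maps $\widehat{HM}(u|W)$ and $\overline{HM}(u|W)$. We omit $u$ when $u=1$. The maps are linear in $u$, and change sign with the homology orientation. They have degree $d(W)-k$, where
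$$d(W)=\tfrac12\big(b_1(Y_-)-b_1(Y_+)-\chi(W)\big).$$
They satisfy
$$p_*\circ\widehat{HM}(u|W)=\pm\overline{HM}(u|W)\circ p_*,$$
$$\overline{HM}(u'|W')\circ\overline{HM}(u|W)=\pm\overline{HM}(u'\wedge u\,|\,W'\circ W).$$
The signs depend only on $d(W)$, $d(W')$ and the degrees of $u,u'$.

**(B4) Composite orientations** [KM, §§25.2, 26.1]. In the last formula, $W'\circ W$ has the composite homology orientation. It is defined by gluing the operators $d^*\oplus d^+$, whose kernels and cokernels are real cohomology groups. It can be written explicitly in terms of the Mayer–Vietoris sequence; see [Sca, §8.2].

We need only that this rule is natural. Consider two compositions, and suppose given isomorphisms between the real cohomology groups, in degrees at most two, of their pieces, composites and boundary components. Suppose that these respect the restriction maps, the Mayer–Vietoris sequences and the intersection forms. If they match the homology orientations of the pieces, then they match the composite orientations.

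**(B5) The number of generators** [KM, §33.3, Theorem 35.1.6]; see also [LME, §6]. Let $f$ be a Morse–Smale function on the torus $\mathbb T$ of flat connections for $(Y,\mathfrak s)$. Then $\overline{HM}(Y,\mathfrak s)$ is the homology of a free complex in which each critical point of $f$ contributes one generator in every second degree.

A torus of dimension $b=b_1(Y)$ has such a function with $2^b$ critical points. Thus the sum of two consecutive graded pieces of $\overline{HM}(Y,\mathfrak s)$ is a subquotient of $\mathbb Z^{2^b}$, and can be generated by $2^b$ elements. We need nothing about the differential.

### 3.2. Critical points and the Morgan–Szabó number

Item 2 of Theorem 1.1 concerns a metric and an admissible perturbation $\mathfrak q$ chosen as in [Lad, §3.3], following [MS]. Of the conditions imposed there, we use two.

- The perturbation is $\mathfrak q=\operatorname{grad}(f\circ\rho)+\mathfrak q'$. Here $f$ is Morse–Smale on $\mathbb T$, the retraction $\rho$ onto $\mathbb T$ takes the harmonic part of the connection, and $\mathfrak q'$ vanishes at all reducibles.
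- The perturbed Dirac operator $D_{B,\mathfrak q}$ is invertible for every $[B]\in\mathbb T$.

The *Morgan–Szabó number* $n_{MS}$ is $2$ plus the largest difference between the degrees of two irreducible critical points. If there are none, set $n_{MS}=0$.

**Lemma 3.1.** *If $HM^{\mathrm{red}}(Y,\mathfrak s)$ is non-zero in degree $m$, there is an irreducible critical point of degree $m$.*

*Proof.* We first show that $\bar\partial^s_u=0$. A reducible critical point is a pair $(\alpha,i)$, where $\alpha$ is a critical point of $f$ and $i$ labels an eigenvalue in the spectrum
$$\cdots<\lambda_{-1}<0<\lambda_0<\lambda_1<\cdots$$
of $D_{\alpha,\mathfrak q}$. It is boundary-stable exactly when $i\ge0$.

Consider a reducible trajectory from $(\alpha,i)$ to $(\beta,j)$. The coexact part $c$ of its connection satisfies $\dot c=-{*d}c$ and tends to zero at both ends, so it vanishes. The connection therefore follows a downward gradient line of $f$ in $\mathbb T$. This gives $\operatorname{ind}\alpha\ge\operatorname{ind}\beta$.

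The linearized equations are block triangular. The connection block has index $\operatorname{ind}\alpha-\operatorname{ind}\beta$. The spinor block contributes $2(i-j)$, because $D_{B,\mathfrak q}$ has no spectral flow along paths in $\mathbb T$ (compare [KM, §§14.6, 33.3]). For $i\ge0>j$, the moduli space thus has dimension
$$\operatorname{ind}\alpha-\operatorname{ind}\beta+2(i-j)\ge2.$$
Hence $\bar\partial^s_u=0$. By (B1), the chain map $j$ takes values in $C^o$. So $\operatorname{im}j_*$ vanishes in every degree in which $C^o$ does. ∎

### 3.3. Comparing two fillings

*Proof of Theorem 1.2.* Choose a basis $\gamma_1,\dots,\gamma_b$ of $H_1(Y)$. Let $V:Y\to S^3$ be $-N_0$ with a ball removed. Then $V\circ W_i$ is the closed manifold $X_i=N_i\cup_Y(-N_0)$ with two balls removed. By Lemma 2.2, $H^2(X_i)=0$ and the $\gamma_k$ form a basis of $H_1(X_i)$.

**Orientations.** Choose the homology orientation of $V$ so that the composite orientation of $V\circ W_0$ is given by the basis dual to $\gamma_1,\dots,\gamma_b$. We claim that the same then holds for $V\circ W_1$.

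All the 4-manifolds involved have $H^2=0$, and restriction identifies their groups $H^1$ with $H^1(Y)$. This gives isomorphisms as in (B4) between the two compositions, equal to the identity on $V$ and $Y$. They carry $\mu_{N_0}$ to $\mu_{N_1}$ by definition, and they preserve the dual basis. The claim follows.

**Evaluation on the cap.** For $K\subset[b]$ put
$$\phi_K=\overline{HM}(\gamma_K|V):\overline{HM}(Y,\mathfrak s)\to\overline{HM}(S^3).$$
The product $\gamma_K\wedge\gamma_I$ is zero if $K$ meets $I$, and is $\pm\gamma_{K\cup I}$ otherwise. So (B3) and Proposition 1.3 give
$$\phi_K\circ\overline{HM}(\gamma_I|W_i)=\begin{cases}\pm\mathrm{id}&\text{if }K=[b]\setminus I,\\0&\text{otherwise.}\end{cases}\tag{2}$$
The signs do not depend on $i$, since the composite orientations agree and $d(W_0)=d(W_1)=0$.

**The evaluations detect every class.** By (2), the map
$$\Phi=(\phi_K)_{K\subset[b]}:\overline{HM}(Y,\mathfrak s)\longrightarrow\bigoplus_{K\subset[b]}\overline{HM}(S^3)$$
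is surjective. Shift the grading of each summand so that $\Phi$ preserves degrees, and restrict $\Phi$ to two consecutive degrees. The target is then $\mathbb Z^{2^b}$ by (B2), and the source is generated by $2^b$ elements by (B5). A surjection onto $\mathbb Z^r$ from an abelian group with $r$ generators is an isomorphism. Hence $\Phi$ is injective.

Now take $I=\emptyset$ in (2). It shows that $\Phi\circ\overline{HM}(W_0)=\Phi\circ\overline{HM}(W_1)$, so the two cobordism maps are equal. It also shows that $\pm\phi_{[b]}$ is a left inverse for them. ∎

## 4. On the difference element

*Outline.* Items 1 and 3 of Theorem 1.1 follow from Theorem 1.2, and item 2 from Lemma 3.1.

*Proof of item 1.* By Lemma 2.1, Theorem 1.2 applies to the protocork and its reflection. Write $\mu_0=\eta\,\mu_{N_0}$ with $\eta=\pm1$, and set $\mu_1=\eta\,\mu_{N_1}$. Both $\widehat{HM}(W_i)$ have degree zero, so $\Delta$ is homogeneous. By (B3),
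$$p_*x_i=\pm\overline{HM}(W_i,\mu_i)(p_*\hat1),$$
with the same sign for $i=0,1$. Theorem 1.2 gives $p_*x_0=p_*x_1$, that is, $\Delta\in HM^{\mathrm{red}}(Y)$. Since the reduced homology occupies finitely many degrees, $\Delta$ is $U$-torsion.

For the opposite orientation $-\mu_1$, the image of the difference under $p_*$ is $2p_*x_0$. This is non-zero, because $\overline{HM}(W_0)$ is injective. So $\mu_1$ is unique. ∎

*Proof of item 2.* We may assume $d_\Delta\ge1$. Then $\Delta$ and $U^{d_\Delta-1}\Delta$ are non-zero reduced classes whose degrees differ by $2d_\Delta-2$. By Lemma 3.1, both degrees contain an irreducible critical point. Hence $n_{MS}\ge2+(2d_\Delta-2)=2d_\Delta$. ∎

*Proof of item 3.* By (1), $\hat\tau_*\mu_0=\eta\,\hat\tau_*\mu_{N_0}=\eta\,\mu_{N_1}=\mu_1$. ∎

## 5. Reducible monopoles over a cobordism between spheres

*Outline.* We prove Proposition 1.3. The vanishing statement follows from the grading. In the remaining case, the connections form a torus, and over a generic connection the Dirac equation has exactly one line of solutions.

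### 5.1. Vanishing

We have $\chi(W)=-2b$, so $\widehat{HM}(\gamma_K|W)$ has degree $b-|K|$. If $K\ne[b]$, this degree is positive. Since $\hat1$ lies in the top degree of $\widehat{HM}(S^3)$, its image is zero. By (B3), $\overline{HM}(\gamma_K|W)$ kills $p_*\hat1$. By $U$-linearity and (B2), it vanishes identically.

For $K=[b]$, the map $\overline{HM}(\gamma_K|W)$ is $U$-linear of degree zero. It is therefore multiplication by an integer $c$, which we now compute.

### 5.2. The count

**Setting.** Give $S^3$ the round metric and a small admissible perturbation [KM, §22.7]. The differentials vanish and all critical points are reducible. There is one critical point $[\mathfrak a_i]$ for each eigenvalue
$$\cdots<\lambda_{-1}<0<\lambda_0<\cdots$$
of the perturbed Dirac operator. These eigenvalues are simple, with eigenvectors $\psi_i$.

Attach cylindrical ends to $W$ to obtain $W^*$, and add a small perturbation on the collars that makes all moduli spaces regular [KM, Proposition 24.4.7]. Let $M_{i,j}$ be the moduli space of reducible solutions on $W^*$ from $[\mathfrak a_i]$ to $[\mathfrak a_j]$. It has dimension $b+2(i-j)$. By the definition of the cobordism map [KM, §25.3], $c$ is the evaluation of $\gamma_{[b]}$ on $M_{-1,-1}$.

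**The connection.** For a reducible solution, the curvature equation involves only the connection. Let $R$ be its moduli space. Fix a flat connection $A_0$ and loops representing the $\gamma_k$, and define the gauge-invariant map
$$h(A)=\Big(\exp\int_{\gamma_k}(A-A_0)\Big)_{k=1}^b\in(S^1)^b.$$
As a cohomology class on the configuration space, $\gamma_{[b]}$ is the pullback under $h$ of a generator of $H^b((S^1)^b)$, fixed by convention [KM, §9.7].

Without perturbations, $R$ is the torus of flat connections, and it is regular, because $H^2(X)=0$. In this case $h:R\to(S^1)^b$ is a diffeomorphism. By compactness and the implicit function theorem, both statements persist for small perturbations. Orient $R$ by the homology orientation. Since that orientation is given by the dual basis, $h$ preserves orientation.

Let $\pi:M_{i,j}\to R$ forget the spinor. Classes are evaluated on the compactification of $M_{-1,-1}$ that discards trajectories broken off along the ends [KM, §24.6]. This adds only points of the spaces $M_{i,j}$ with $i\le-1\le j$ and $i<j$, which have dimension at most $b-2$. Therefore, up to a sign depending only on $b$, the integer $c$ is the signed number of points in a generic fibre of $\pi:M_{-1,-1}\to R$.

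**The spinor.** By Sard's theorem, choose $A\in R$ that is a regular value of $\pi$ on every $M_{i,j}$. The fibre over $A$ is then empty for $i<j$ and discrete for $i=j$.

The spinor equation over $A$ is a complex-linear equation $\mathcal D_A\Psi=0$, where $\mathcal D_A$ is a perturbed Dirac operator. As in [KM, §14.6], the fibre of $M_{i,j}$ over $A$ is the set of complex lines of solutions whose leading terms are non-zero multiples of $e^{-\lambda_it}\psi_i$ as $t\to-\infty$, and of $e^{-\lambda_jt}\psi_j$ as $t\to+\infty$.

On $L^2$, the operator $\mathcal D_A$ has complex index $-\sigma(X)/8=0$. Choose $\nu$ with $\lambda_{-2}<\nu<\lambda_{-1}$, and relax the condition on the outgoing end to $e^{\nu t}\Psi\in L^2$. This crosses one simple eigenvalue, so the index becomes $1$. The kernel $E$ is thus non-zero.

Sort the non-zero elements of $E$ by their leading terms. This expresses $\mathbb P(E)$ as the union of the fibres over $A$ of the $M_{i,j}$ with $i\le-1\le j$. All these fibres are empty except that of $M_{-1,-1}$, which is discrete. A non-empty discrete projective space is a point. So the fibre is one point, and $c=\pm1$.

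**The sign.** The moduli spaces are oriented by deforming the linearized equations to the sum of $d^*\oplus d^+$ and a complex-linear Dirac operator. The first summand receives the homology orientation and the second its complex orientation [KM, §25.2]. The remaining conventions concern the two $S^3$ ends and the dimension $b$, and do not otherwise involve $X$.

At the point just found, the linearization is already block triangular, with diagonal blocks of these two kinds. The connection block has kernel $T_AR$, which we oriented by the homology orientation. The spinor block is onto, since it has index one and kernel the complex line $E$. Consequently the local degree of $\pi$ is a sign depending only on $b$. This proves Proposition 1.3, and completes the proof of Theorems 1.1 and 1.2. ∎
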